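\documentclass{amsart}

\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{enumerate}
\usepackage[breaklinks]{hyperref}

\numberwithin{equation}{section}

\newcommand{\td}{\mathrm{d}}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\Ind}{\operatorname{Ind}}
\newcommand{\gr}{\operatorname{gr}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\KK}{\mathbb{K}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fe}{\mathfrak{e}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fk}{\mathfrak{k}}
\newcommand{\fl}{\mathfrak{l}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fs}{\mathfrak{s}}
\newcommand{\ft}{\mathfrak{t}}
\newcommand{\fu}{\mathfrak{u}}
\newcommand{\fsl}{\mathfrak{sl}}
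\newcommand{\fgl}{\mathfrak{gl}}
\newcommand{\fso}{\mathfrak{so}}
\newcommand{\bm}{\mathbf{m}}
\newcommand{\bn}{\mathbf{n}}
\newcommand{\bq}{\mathbf{q}}
\newcommand{\calO}{\mathcal{O}}
\newcommand{\calU}{\mathcal{U}}
\newcommand{\calV}{\mathcal{V}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[Degenerate principal series by reduction of the rank]
{Degenerate principal series on symmetric $R$-spaces by reduction of the rank}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $P$ be a maximal parabolic subgroup of a simple real Lie group $G$ which has
abelian nilradical and is not conjugate to its opposite. M\"ollers and Schwarz
determined the reducibility points, the composition series and the unitarizable
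constituents of the degenerate principal series on $G/P$, together with the
associated varieties of the smallest of these constituents. We give a short proof
of these results in which no product of spherical functions is computed. The main
step is an induction on the rank of $G/P$, carried out at a parameter where the
principal series has a finite-dimensional subrepresentation.
\end{abstract}

\subjclass[2020]{Primary 22E46; Secondary 17B08.}
\keywords{symmetric $R$-space, degenerate principal series, composition series,
unitarity, associated variety}

\maketitle

\section*{Introduction}

Let $G$ be a connected non-compact simple real Lie group and $P=M_PA_PN$ a maximal
parabolic subgroup with $N$ abelian. The flag manifold $X=G/P$ is a symmetric
$R$-space: a maximal compact subgroup $K\subseteq G$ acts on it transitively and
turns it into a Riemannian symmetric space, of rank $r$ say. It carries the
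degenerate principal series
\[
 I(\nu)=\Ind_P^G(\mathbf 1\otimes e^\nu\otimes\mathbf 1),\qquad\nu\in\CC.
\]
To describe the structure of these representations one has to find
\begin{enumerate}[(1)]
\item the parameters $\nu$ at which $I(\nu)$ is reducible,
\item the composition series at these parameters,
\item the constituents which are unitarizable.
\end{enumerate}

If $P$ is conjugate to its opposite, this was done by Johnson~\cite{Joh92},
\O rsted--Zhang~\cite{OZ95}, Sahi~\cite{Sah93,Sah95} and Zhang~\cite{Zha95}.
We assume throughout that $P$ is \emph{not} conjugate to its opposite. The
restricted root system of $G$ is then of type $A$, $D$ or $E_6$ (see
Table~\ref{tb:list}), and the three problems were solved by
M\"ollers--Schwarz~\cite{MS14}. We give a new proof of their results:
Theorem~\ref{thm:red} treats reducibility, Theorem~\ref{thm:comp} the composition
series, Theorem~\ref{thm:unit} unitarity including the invariant norms, and
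Theorem~\ref{thm:AV} the associated varieties of the small representations.

The $K$-types $V^\bm$ of $I(\nu)$ are indexed by partitions $\bm$ with at most $r$
parts. As in \cite{MS14}, the spectrum generating operator of
Branson--\'Olafsson--\O rsted~\cite{BOO96} reduces (1)--(3) to a question about
$K$ alone. Embed $X$ into $\fp$, where $\fg=\fk\oplus\fp$ is the Cartan
decomposition, and multiply $V^\bm$ by the linear functions on $\fp$. Which
$K$-types occur in the product? The candidates are $V^{\bm\pm e_j}$ and $V^\bm$.
In \cite{MS14} the coefficients of $V^{\bm\pm e_j}$ are computed from Vretare's
recurrence for spherical functions \cite{Vre76} and the Gindikin--Karpelevich
formula. The coefficient of $V^\bm$ is then a sum of $2r$ rational functions. It
is summed by a combinatorial identity and examined group by group, and for the
special linear groups its zeros are taken from \cite{HL99,Lee07}.

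We compute none of these coefficients, since it only matters whether they vanish.
\begin{itemize}
\item That $V^{\bm+e_1}$ occurs is clear, because a product of highest weight
vectors is a highest weight vector. At the parameter $\nu$ which blocks the passage
from $\bm$ to $\bm+e_1$, restriction to a subspace of rank $r-1$ turns the question
for $e_j$ into the one for $e_{j-1}$ (Proposition~\ref{prop:adjacent}).
\item At the same parameter, evaluation at one point shows that $V^\bm$ occurs for
$\bm=(k,\ldots,k)$, $k\geq1$. This excludes unitarity for all but finitely many
constituents with $\operatorname{Re}\nu\neq0$. The remaining ones are settled by a
cubic invariant in type $A$, and by a centre of mass in types $D$ and $E_6$
(Lemma~\ref{lem:loops}).
\end{itemize}
The associated varieties are read off from the $K$-types, without any dimension
count. Apart from the classical root data of $X$ and textbook representation
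theory, the only result about harmonic analysis on $X$ that we quote is the
Cartan--Helgason theorem.

Several families were known before \cite{MS14}: the special linear groups by
Howe--Lee~\cite{HL99} and Lee~\cite{Lee07}, and $SO_0(2r+1,2r+1)$ by
Johnson~\cite{Joh90}. Working with highest weight vectors instead of spherical
vectors goes back to Howe--Tan~\cite{HT93} and \cite{HL99}, where the transitions
are computed explicitly. Lowering the rank by means of strongly orthogonal roots is
also a familiar device (see \cite{Loo77}), but we have not seen it used as in
Proposition~\ref{prop:adjacent}. Among later work, Gourevitch~\cite{Gou15} gave a
short proof of the composition series for $GL(n)$ which rests on the theory of
Bernstein--Zelevinsky derivatives and their archimedean analogues, and
M\"ollers--Schwarz~\cite{MS17} constructed $L^2$-models of the small unitary
constituents using multivariable Bessel functions.

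\section{Preliminaries}

\subsection{Symmetric $R$-spaces and root data}

The facts in this subsection are classical \cite{Nag65,Tak65,Loo77}. We follow the
notation of the summary in \cite[\S1.1]{MS14}. The centre of $G$ acts trivially on
$I(\nu)$, so we take $G$ to be the adjoint group.

Let $\theta$ be the Cartan involution. There is an element $Z_0\in\fp$ such that
$\fg=\overline\fn\oplus\fl\oplus\fn$ is the decomposition into eigenspaces of
$\ad Z_0$ for the eigenvalues $-1,0,1$, and $\fl\oplus\fn$ is the Lie algebra of
$P$. The stabilizer of $Z_0$ in $K$ is $K\cap P$, and we identify
\[
 X=\Ad(K)Z_0\subseteq\fp.
\]
The involution $\sigma=\exp(\pi i\ad Z_0)$ of $\fg$ has fixed space $\fl$. It
preserves $X$, and is the geodesic symmetry of $X$ at $Z_0$.

Let $\fa\subseteq\fp$ be maximal abelian with $Z_0\in\fa$, and let $\Delta$ be the
restricted root system. Choose a maximal family $\beta_1,\ldots,\beta_r\in\Delta$
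of strongly orthogonal roots with $\beta_j(Z_0)=1$. For each $j$ let
$(E_j,h_j,E_{-j})$ be an $\fsl_2$-triple with $E_j$ in the root space of $\beta_j$
and $E_{-j}=-\theta E_j$. These triples span commuting subalgebras $\fs_j$. Put
\[
 H_j=E_j-E_{-j},\qquad F_j=E_j+E_{-j},\qquad T_j=h_j-iF_j\in\fp_\CC.
\]
The space $\ft=\bigoplus_j\RR H_j$ is maximal abelian in the $(-1)$-eigenspace of
$\sigma$ on $\fk$. Define $\gamma_j\in\ft_\CC^*$ by $\gamma_j(iH_k)=2\delta_{jk}$,
so that $T_j$ has weight $\gamma_j$. The non-zero weights of $\ft$ on $\fg_\CC$ are
\begin{equation}\label{eq:roots}
 \tfrac12(\pm\gamma_j\pm\gamma_k)\quad(j<k),\qquad\pm\gamma_j,\qquad
 \pm\tfrac12\gamma_j.
\end{equation}
In $\fk_\CC$ they have multiplicities $d>0$, $e\geq0$ and $b>0$, respectively.
For $r=1$ the value of $d$ is irrelevant, and we give it the positive value in
Table~\ref{tb:list}. Put $p=e+1+(r-1)d+\frac b2$. For the lexicographic order with
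$\gamma_1>\dots>\gamma_r>0$, the half sum of the positive roots of $\fk_\CC$ is
$\sum_j\rho_j\gamma_j$, where
\[
 \rho_j=\tfrac{p-1}2-(j-1)\tfrac d2>0.
\]
The Killing form $\kappa$ satisfies $\kappa(h_j,h_j)=8p$. We work with the form
$\langle\cdot,\cdot\rangle=\frac1{2p}\kappa$. Then the $\gamma_j$ are orthonormal,
and $\langle Z_0,Z_0\rangle=\frac np$ with $n=\dim\fn$.

\begin{table}[ht]
\begin{tabular}{|c|c|c|c|c|c|}
\hline
type of $\Delta$ & $\fg$ & $\fl$ & rank & $d$ & $p$\\
\hline\hline
$A$ & $\fsl(r+s,\KK)$ & $\fs(\fgl(r,\KK)\oplus\fgl(s,\KK))$ & $r$
 & $\dim_\RR\KK$ & $(r+s)d/2$\\
$A$ & $\fe_{6(-26)}$ & $\fso(1,9)\oplus\RR$ & $1$ & $8$ & $12$\\
\hline
$D$ & $\fso(2r+1,2r+1)$ & $\fgl(2r+1,\RR)$ & $r$ & $2$ & $2r$\\
$D$ & $\fso(4r+2,\CC)$ & $\fgl(2r+1,\CC)$ & $r$ & $4$ & $4r$\\
\hline
$E_6$ & $\fe_{6(6)}$ & $\fso(5,5)\oplus\RR$ & $2$ & $3$ & $6$\\
$E_6$ & $\fe_6(\CC)$ & $\fso(10,\CC)\oplus\CC$ & $2$ & $6$ & $12$\\
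\hline
\end{tabular}\\[2mm]
\caption{The cases in which $P$ is not conjugate to its opposite. In the first row
$s>r\geq1$ and $\KK=\RR,\CC,\HH$. In type $D$, $r\geq2$.}\label{tb:list}
\end{table}

\subsection{Subspaces of smaller rank}

For $0\leq\ell\leq r$ let $\fg_\ell=\fk_\ell\oplus\fp_\ell$ be the centralizer of
$\fs_1+\dots+\fs_\ell$ in $\fg$. Let $K_\ell\subseteq K$ be the compact connected
subgroup with Lie algebra $\fk_\ell$, and put
\[
 X_\ell=\Ad(K_\ell)Z_0,\qquad\ft_\ell=\bigoplus_{j>\ell}\RR H_j,\qquad
 Z_\ell=Z_0-\tfrac12(h_1+\dots+h_\ell)\in\fp_\ell.
\]
Thus $X=X_0\supseteq X_1\supseteq\cdots$. Since $Z_r$ commutes with every $\fs_j$,
it is orthogonal to every $\fs_j$. Hence $\langle T_j,Z_0\rangle=2$, and
\begin{equation}\label{eq:torus}
 \Ad\Big(\exp\sum_jt_jH_j\Big)Z_0
 =Z_r+\frac12\sum_j\big(\cos(2t_j)h_j-\sin(2t_j)F_j\big).
\end{equation}
If $Z_r$ were zero, then $t_1=\dots=t_r=\frac\pi2$ would conjugate $Z_0$ to $-Z_0$,
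and hence $P$ to its opposite. Therefore
\begin{equation}\label{eq:Zr}
 \langle Z_r,Z_0\rangle=\langle Z_r,Z_r\rangle>0.
\end{equation}

\begin{lemma}\label{lem:sub}
Let $0\leq\ell<r$.
\begin{enumerate}[(1)]
\item $X_\ell$ is a compact symmetric space of $K_\ell$ with Cartan subspace
$\ft_\ell$. The stabilizer of $Z_0$ meets $\exp\ft_\ell$ in the points
$\exp H$ with $H\in\bigoplus_{j>\ell}\pi\ZZ H_j$, and only for these $H$ does
$\exp H$ fix $Z_0$.
\item The roots of $\ft_\ell$ in $\fk_{\ell,\CC}$ are the roots of $\fk_\CC$ in the
span of $\gamma_{\ell+1},\ldots,\gamma_r$, with the same root spaces. In
particular, the half sum of the positive ones is $\sum_{j>\ell}\rho_j\gamma_j$.
\item $[T,x]\in\fk_\ell$ for all $T\in\fp_\ell$ and $x\in X_\ell$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The involution $\sigma$ preserves $\fk_\ell$, and $\fk_\ell^\sigma$ is the
stabilizer of $Z_0$ in $\fk_\ell$. An element of $\fk_\ell^{-\sigma}$ commuting with
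$\ft_\ell$ commutes with $\ft$, so it lies in $\ft\cap\fk_\ell=\ft_\ell$. The last
claim follows from \eqref{eq:torus}.

(2) The weights of $\fg_{\ell,\CC}$ vanish on $H_1,\ldots,H_\ell$. Conversely, let
$\alpha$ be a root in the given span and $j\leq\ell$. By \eqref{eq:roots},
$\alpha\pm\gamma_j$ is not a weight of $\fg_\CC$. So the root space of $\alpha$
commutes with $T_j$ and $\overline{T_j}$, which generate $\fs_{j,\CC}$.

(3) We have $x\in\frac12(h_1+\dots+h_\ell)+\fp_\ell$, and $T$ commutes with
$h_1,\ldots,h_\ell$.
\end{proof}

\subsection{$K$-types}

We use the Cartan--Helgason theorem in the following form \cite[\S8]{Tak94}. Let
$(K,M)$ be a compact symmetric pair with $K$ connected and with Cartan subspace
$\ft$. Then the $K$-finite functions on $K/M$ are multiplicity free. Their highest
weights are the dominant $\lambda\in i\ft^*$ such that $\lambda(H)\in2\pi i\ZZ$
whenever $H\in\ft$ and $\exp H\in M$. Here $\lambda$ is extended by zero to the
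orthogonal complement of $\ft$ in a Cartan subalgebra.

By Lemma~\ref{lem:sub}, the $K_\ell$-finite functions on $X_\ell$ therefore
decompose as
\[
 \bigoplus_{\bm\in\Lambda_\ell}V_\ell^\bm,\qquad
 \Lambda_\ell=\{(m_{\ell+1},\ldots,m_r)\in\ZZ^{r-\ell}:
 m_{\ell+1}\geq\dots\geq m_r\geq0\},
\]
where $V_\ell^\bm$ has highest weight $\lambda_\bm=\sum_{j>\ell}m_j\gamma_j$. No
weight of $V_\ell^\bm$ is longer than $\lambda_\bm$. We write $P_\bm$ for the
orthogonal projection onto $V_\ell^\bm$, and put $V_\ell^\bm=0$ for
$\bm\notin\Lambda_\ell$. The subscript $\ell=0$ is omitted.

Let $\fu_\ell$ and $\overline\fu_\ell$ be the sums of the positive and of the
negative root spaces in $\fk_{\ell,\CC}$, and let $\fm_\ell=\fk_\ell^\sigma$.

\begin{lemma}\label{lem:hw}
For $\bm\in\Lambda_\ell$ there is a unique $K_\ell$-finite function $f_\bm$ on
$X_\ell$ which has weight $\lambda_\bm$, is annihilated by $\fu_\ell$, and
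satisfies $f_\bm(Z_0)=1$. It spans the $\lambda_\bm$-weight space of $V_\ell^\bm$,
and $V_\ell^\bm=\calU(\overline\fu_\ell)f_\bm$.
\end{lemma}

\begin{proof}
Let $f$ be a $K_\ell$-finite weight vector with $\fu_\ell f=0$ and $f(Z_0)=0$. We
have $\fk_{\ell,\CC}=\fm_{\ell,\CC}\oplus\ft_{\ell,\CC}\oplus\fu_\ell$, and the
vector fields from $\fm_\ell$ vanish at $Z_0$. By the
Poincar\'e--Birkhoff--Witt theorem all of $\calU(\fk_\ell)f$ vanishes at $Z_0$, so
$f=0$. Applied to the $\lambda_\bm$-weight space of $V_\ell^\bm$, this gives
existence, uniqueness and the second claim. The centralizer of $\ft_\ell$ in
$\fk_\ell$ then preserves $\CC f_\bm$, which gives the third.
\end{proof}

For $\bm\in\Lambda_\ell$ with $\ell\leq r-2$, let $\bm'\in\Lambda_{\ell+1}$ be
obtained by deleting the first entry.

\begin{lemma}\label{lem:top}
The largest eigenvalue of $iH_{\ell+1}$ on $V_\ell^\bm$ is $2m_{\ell+1}$.
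Restriction to $X_{\ell+1}$ maps the corresponding eigenspace $U^\bm$ onto
$V_{\ell+1}^{\bm'}$.
\end{lemma}

\begin{proof}
The negative roots of $\fk_{\ell,\CC}$ are $\leq0$ on $iH_{\ell+1}$, and those which
vanish there make up $\overline\fu_{\ell+1}$. Hence the largest eigenvalue is the
one on $f_\bm$, and $U^\bm=\calU(\overline\fu_{\ell+1})f_\bm$. Restriction is
$K_{\ell+1}$-equivariant, and it sends $f_\bm$ to $f_{\bm'}$ by
Lemma~\ref{lem:hw}.
\end{proof}

\section{Degenerate principal series and the spectrum generating operator}

\subsection{Degenerate principal series}

We identify a linear form $\nu$ on $\RR Z_0$ with the number $\frac pn\nu(Z_0)$.
The half sum $\rho$ of the roots in $\fn$ then becomes $\frac p2$. The space
$I(\nu)$ consists of the smooth functions on $G$ with
$\varphi(gman)=a^{-\nu-\rho}\varphi(g)$ for $man\in M_PA_PN$, and $G$ acts by left
translation $\pi_\nu$. Restriction to $K$ identifies $I(\nu)$ with $C^\infty(X)$.
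From now on $I(\nu)$ stands for the underlying $(\fg,K)$-module
$\bigoplus_{\bm\in\Lambda}V^\bm$.

Write $Y\varphi$ for the left regular action of $Y\in\fk$. For $T\in\fp$ and
$z\in\CC$ put
\begin{equation}\label{eq:D}
 \omega(T)(x)=\langle T,x\rangle,\qquad
 (D_z(T)\varphi)(x)=([T,x]\varphi)(x)+z\langle T,x\rangle\varphi(x).
\end{equation}
Both expressions are $K$-equivariant in $T$. By Lemma~\ref{lem:sub}~(3), for
$T\in\fp_\ell$ the same formula defines an operator on $C^\infty(X_\ell)$. In
particular, \emph{for $T\in\fp_{\ell+1}$ the operator $D_z(T)$ commutes with
restriction from $X_\ell$ to $X_{\ell+1}$}.

\begin{lemma}\label{lem:action}
For $T\in\fp$ we have $\td\pi_\nu(T)=D_{\nu+p/2}(T)$.
\end{lemma}

\begin{proof}
By equivariance it suffices to compare both sides at $x=Z_0$. Write
$T=T'+Y-\theta Y$ with $T'\in\fl$ and $Y\in\fn$. Then $[T,Z_0]=-Y-\theta Y$, so
$T-[T,Z_0]=T'+2Y$ lies in the Lie algebra of $P$. At the identity this element acts
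by the scalar
\[
 (\nu+\rho)(Z_0)\,\frac{\langle T,Z_0\rangle}{\langle Z_0,Z_0\rangle}
 =\Big(\nu+\frac p2\Big)\langle T,Z_0\rangle.\qedhere
\]
\end{proof}

\subsection{The spectrum generating operator}

Let $(Y_a)$ be an orthonormal basis of $\fk_\ell$ for
$-\langle\cdot,\cdot\rangle$. The Casimir operator $\Omega_\ell=-\sum_aY_a^2$ acts
on $V_\ell^\bm$ by
\[
 \chi_\bm=\sum_{j>\ell}m_j(m_j+2\rho_j).
\]
The second part of the next lemma is the identity of \cite{BOO96}. We include a
proof because we need it on every $X_\ell$. Let $e_j$ be the $j$-th unit vector,
and regard $\omega(T)$ also as a multiplication operator.

\begin{lemma}\label{lem:SGO}
Let $0\leq\ell<r$, $T\in\fp_\ell$ and $\bm\in\Lambda_\ell$. On $X_\ell$ the
following holds.
\begin{enumerate}[(1)]
\item $\omega(T)V_\ell^\bm\subseteq V_\ell^\bm+
\sum_{j>\ell}\big(V_\ell^{\bm+e_j}+V_\ell^{\bm-e_j}\big)$.
\item There is a constant $c=c(T)$, equal to zero if $\ell=0$, such that
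\[
 D_z(T)=\tfrac12[\Omega_\ell,\omega(T)]
 +\big(z-\rho_{\ell+1}-\tfrac12\big)\omega(T)+c.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
(1) A highest weight in $\fp_{\ell,\CC}\otimes V_\ell^\bm$ is the sum of
$\lambda_\bm$ and a weight of $\fp_{\ell,\CC}$. By \eqref{eq:roots}, the only such
weights with integral coordinates are $0$ and $\pm\gamma_j$.

(2) We have $(Y_a\omega(T))(x)=\langle Y_a,[T,x]\rangle$ and
$-\sum_a\langle Y_a,[T,x]\rangle Y_a=[T,x]$. The Leibniz rule thus gives
\[
 \tfrac12[\Omega_\ell,\omega(T)]\varphi
 =\tfrac12\big(\Omega_\ell\omega(T)\big)\varphi+D_0(T)\varphi.
\]
By (1) with $\bm=0$, the function $\omega(T)$ is the sum of its mean value and an
element of $V_\ell^{e_{\ell+1}}$, on which $\Omega_\ell$ acts by
$1+2\rho_{\ell+1}$. For $\ell=0$ the mean value is zero, because $\fp$ contains no
non-zero $K$-fixed vector.
\end{proof}

Since $\fg$ is simple, $K$ acts irreducibly on $\fp$, so $\omega$ is injective. The
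end of the proof therefore shows that
\begin{equation}\label{eq:p}
 \omega\colon\fp_\CC\longrightarrow V^{e_1}\quad\text{is an isomorphism.}
\end{equation}
We record two consequences of the lemma. On $V_\ell^\bm$ we have
\begin{equation}\label{eq:up}
 P_{\bm+e_j}D_z(T)=\big(z+m_j-(j-\ell-1)\tfrac d2\big)P_{\bm+e_j}\omega(T),
 \qquad T\in\fp_\ell.
\end{equation}
For $\ell=0$ we have on $V^\bm$
\begin{equation}\label{eq:blocks}
 P_\bn\td\pi_\nu(T)=\big(\nu+\tfrac12(\chi_\bn-\chi_\bm)\big)P_\bn\omega(T),
 \qquad T\in\fp,
\end{equation}
where
\[
 \tfrac12(\chi_{\bm+e_j}-\chi_\bm)=a_j(\bm):=m_j+\tfrac p2-(j-1)\tfrac d2>0.
\]

\subsection{Adjacent $K$-types}

The following proposition takes the place of Vretare's recurrence.

\begin{proposition}\label{prop:adjacent}
If $\bm$ and $\bn=\bm+e_j$ lie in $\Lambda$, then
\[
 P_\bn\big(\omega(\fp)V^\bm\big)\neq0\qquad\text{and}\qquad
 P_\bm\big(\omega(\fp)V^\bn\big)\neq0.
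\]
\end{proposition}

\begin{proof}
The two claims are equivalent, because $\omega(T)$ is self-adjoint for $T\in\fp$.
Fix $j$. We show by descending induction on $\ell=j-1,\ldots,0$ that
$P_\bn(\omega(\fp_\ell)V_\ell^\bm)\neq0$ whenever $\bm$ and $\bn=\bm+e_j$ lie in
$\Lambda_\ell$.

Let $\ell=j-1$. Then $T_j\in\fp_{\ell,\CC}$, and $\fu_\ell$ annihilates $T_j$ by
\eqref{eq:roots}. Since $\omega(T_j)(Z_0)=2$, Lemma~\ref{lem:hw} gives
$\omega(T_j)f_\bm=2f_\bn$.

Now let $\ell<j-1$ and put $k=m_{\ell+1}$. Since $\bn\in\Lambda_\ell$ we have
$m_j<k$. By induction and Lemma~\ref{lem:top} there are $T\in\fp_{\ell+1}$ and
$v\in U^\bm$ with $P_{\bn'}\omega(T)(v|_{X_{\ell+1}})\neq0$. Consider the function
\[
 w=D_{-k}(T)v
\]
on $X_\ell$. We apply \eqref{eq:up} twice.

On $X_{\ell+1}$ the factor for the passage from $\bm'$ to $\bn'$ is
$-k+m_j-(j-\ell-2)\frac d2<0$. As $D_{-k}(T)$ commutes with restriction, we get
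\begin{equation}\label{eq:res}
 P_{\bn'}(w|_{X_{\ell+1}})\neq0.
\end{equation}

On $X_\ell$ the factor for the passage from $\bm$ to $\bm+e_{\ell+1}$ is
$-k+m_{\ell+1}=0$. By Lemma~\ref{lem:SGO}, $w$ therefore only has components
$P_\bq w$ with $q_{\ell+1}\leq k$. But $T$ commutes with $H_{\ell+1}$, so $w$ and
all its components lie in the $2k$-eigenspace of $iH_{\ell+1}$. By
Lemma~\ref{lem:top}, every non-zero component has $q_{\ell+1}=k$, lies in $U^\bq$,
and restricts to an element of $V_{\ell+1}^{\bq'}$.

Among the $\bq$ with first entry $k$, only $\bq=\bn$ has $\bq'=\bn'$. Hence
\eqref{eq:res} forces $P_\bn w\neq0$, and then $P_\bn\omega(T)v\neq0$ by
\eqref{eq:up}.
\end{proof}

\section{Reducibility and composition series}

\subsection{Reducibility}

For $\nu\in\RR$ put
\[
 k_j=|\nu|-\tfrac p2+(j-1)\tfrac d2,\qquad J(\nu)=\{j:k_j\in\NN_0\},
\]
and let $J(\nu)=\emptyset$ for $\nu\notin\RR$. For $j\in J(\nu)$ define
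\[
 L_j(\nu)=\bigoplus_{m_j\leq k_j}V^\bm,\qquad
 R_j(\nu)=\bigoplus_{m_j>k_j}V^\bm.
\]

Every submodule of $I(\nu)$ is a sum of $K$-types. Write $\bm\to\bn$ if
$P_\bn\td\pi_\nu(\fp)V^\bm\neq0$. By Lemma~\ref{lem:SGO}, \eqref{eq:blocks} and
Proposition~\ref{prop:adjacent}, the arrows between distinct elements of $\Lambda$
are exactly
\[
 \bm\to\bm+e_j\quad\text{if }\nu\neq-a_j(\bm),\qquad\quad
 \bm+e_j\to\bm\quad\text{if }\nu\neq a_j(\bm).
\]
Thus $\bm$ and $\bm+e_j$ are joined in both directions unless $j\in J(\nu)$ and
$m_j=k_j$. In that case only the upward arrow is missing if $\nu<0$, and only the
downward arrow if $\nu>0$.

\begin{theorem}\label{thm:red}
The representation $I(\nu)$ is reducible if and only if
\[
 \pm\nu\in\NN_0+\tfrac p2-(j-1)\tfrac d2
\]
for some sign and some $1\leq j\leq r$. In particular, it is irreducible for
$\nu\in i\RR$.
\end{theorem}

\begin{proof}
The condition says that $J(\nu)\neq\emptyset$. If $J(\nu)=\emptyset$, every $\bm$ is
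connected to $0$ in both directions, so $I(\nu)$ is irreducible. If $j\in J(\nu)$,
then $L_j(\nu)$ for $\nu<0$, and $R_j(\nu)$ for $\nu>0$, is a non-zero proper
submodule.
\end{proof}

\subsection{Composition series}

Let $J(\nu)=\{j_1<\dots<j_t\}$ be non-empty. Since $k_{j_1}<\dots<k_{j_t}$, the sets
$\{\bm:m_{j_a}\leq k_{j_a}\}$ increase with $a$. They cut $\Lambda$ into the layers
\[
 S_a=\{\bm\in\Lambda:m_{j_a}>k_{j_a},\ m_{j_{a+1}}\leq k_{j_{a+1}}\},
 \qquad0\leq a\leq t,
\]
where the first condition is omitted for $a=0$ and the second for $a=t$.

\begin{theorem}\label{thm:comp}
A reducible $I(\nu)$ has a unique composition series, namely
\begin{align*}
 &0\subset L_{j_1}(\nu)\subset\dots\subset L_{j_t}(\nu)\subset I(\nu)
 &&\text{if }\nu<0,\\
 &I(\nu)\supset R_{j_1}(\nu)\supset\dots\supset R_{j_t}(\nu)\supset0
 &&\text{if }\nu>0.
\end{align*}
In both cases the sets of $K$-types of the constituents are $S_0,\ldots,S_t$.
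\end{theorem}

\begin{proof}
An arrow is missing only between elements of different layers. Each $S_a$ has an
entrywise smallest element $\bm^a$. We have $\bm^0=0$, and for $a\geq1$ the first
$j_a$ entries of $\bm^a$ equal $k_{j_a}+1$ and the others are zero. Starting from
any $\bm\in S_a$, repeatedly lower by one the last entry which exceeds the
corresponding entry of $\bm^a$. This leads to $\bm^a$ without leaving $S_a$. So each
layer is connected in both directions, and the successive quotients are
irreducible.

For $a\geq1$ we have $\bm^a-e_{j_a}\in S_{a-1}$. Hence there is an arrow from $S_a$
to $S_{a-1}$ if $\nu<0$, and from $S_{a-1}$ to $S_a$ if $\nu>0$. It follows that
there are no further submodules.
\end{proof}

\section{Unitarity}

Call $\bm\in\Lambda$ \emph{self-adjacent} if $P_\bm(\omega(\fp)V^\bm)\neq0$. Let $W$
be a constituent of $I(\nu)$ and $S\subseteq\Lambda$ its set of $K$-types. We
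identify $W$ with $\bigoplus_{\bm\in S}V^\bm$. The $K$-invariant inner products on
$W$ are then given by
\begin{equation}\label{eq:norm}
 \Big\|\sum_{\bm\in S}v_\bm\Big\|^2=\sum_{\bm\in S}t(\bm)\|v_\bm\|^2_{L^2(X)},
 \qquad t(\bm)>0.
\end{equation}
The following criterion is the one used in \cite{BOO96,MS14}.

\begin{lemma}\label{lem:criterion}
The inner product \eqref{eq:norm} is $\fg$-invariant if and only if both of the
following conditions hold.
\begin{enumerate}[(1)]
\item $(a_j(\bm)+\nu)\,t(\bm+e_j)=(a_j(\bm)-\overline\nu)\,t(\bm)$ whenever
$\bm,\bm+e_j\in S$.
\item Either $\nu\in i\RR$, or no element of $S$ is self-adjacent.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\bm,\bn\in S$ and $\delta=\frac12(\chi_\bn-\chi_\bm)$. By \eqref{eq:blocks},
invariance means that
\[
 \big(t(\bn)(\nu+\delta)+t(\bm)(\overline\nu-\delta)\big)
 \int_X\omega(T)\,u\,\overline v\,\td x=0
\]
for all $T\in\fp$, $u\in V^\bm$ and $v\in V^\bn$. For $\bn\neq\bm$ this amounts to
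(1), by Lemma~\ref{lem:SGO} and Proposition~\ref{prop:adjacent}. For $\bn=\bm$ it is
(2).
\end{proof}

\subsection{Self-adjacent $K$-types}

\begin{lemma}\label{lem:loops}
\leavevmode
\begin{enumerate}[(1)]
\item For every $k\geq1$, the element $(k,\ldots,k)$ is self-adjacent.
\item For $\fg=\fsl(r+s,\KK)$, the element $e_1$ is self-adjacent.
\item In types $D$ and $E_6$, no $\bm$ with $m_r=0$ is self-adjacent.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Let $\bm=(k,\ldots,k)$ and $w=D_{-k}(Z_r)f_\bm$. Since $Z_r$ commutes with
$\ft$, the function $w$ has weight $\lambda_\bm$. The only neighbours of $\bm$ in
$\Lambda$ are $\bm+e_1$ and $\bm-e_r$. The component of $w$ in $V^{\bm+e_1}$
vanishes by \eqref{eq:up}. The component in $V^{\bm-e_r}$ vanishes because
$\lambda_\bm$ is longer than $\lambda_{\bm-e_r}$. Thus $w\in V^\bm$. As
$[Z_r,Z_0]=0$, we get from \eqref{eq:D} and \eqref{eq:Zr} that
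\[
 w(Z_0)=-k\langle Z_r,Z_0\rangle\neq0.
\]
By \eqref{eq:blocks}, $\bm$ is self-adjacent.

(2) Here $\fp$ is the space of traceless Hermitian matrices, and
$Z_0=\frac1{r+s}\operatorname{diag}(s\mathbf1_r,-r\mathbf1_s)$. The invariant cubic
$\operatorname{Re}\operatorname{tr}(x^3)$ takes on $X$ the constant value
$rs(s-r)/(r+s)^2\neq0$. Hence some product of three linear functions has non-zero
integral over $X$. By \eqref{eq:p} this is the claim.

(3) Let $f=f_\bm$, and consider the centre of mass
\[
 y=\int_X|f(x)|^2\,x\,\td x\in\fp.
\]
We first check that it suffices to prove $y=0$. The trilinear form
$B(T,u,v)=\int_X\omega(T)uv\,\td x$ on $\fp_\CC\times V^\bm\times\overline{V^\bm}$
is $K$-invariant, and $y=0$ means $B(\,\cdot\,,f,\overline f)=0$. Since
$\overline\fu$ annihilates $\overline f$ and $\calU(\overline\fu)f=V^\bm$, this
implies $B(\,\cdot\,,\,\cdot\,,\overline f)=0$. Then $B=0$, because
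$\overline{V^\bm}$ is irreducible.

Next we collect the symmetries of $|f|^2$. The involution $\sigma$ and complex
conjugation both change the sign of all weights. So Lemma~\ref{lem:hw} gives
$\overline{f\circ\sigma}=f$. The line $\CC f$ is a weight space, hence stable under
the centralizer of $\ft$ in $\fk$. The root spaces of $\fk_{r-1,\CC}$ annihilate
$f$: their roots are multiples of $\gamma_r$, and since $m_r=0$ they would produce
weights longer than $\lambda_\bm$. Consequently $|f|^2$, and with it $y$, is
invariant under $\sigma$, $\exp\ft$ and $K_{r-1}$.

Thus $y\in\fl$ and $[y,E_j-E_{-j}]=0$ for all $j$. As $\ad y$ preserves $\fn$ and
$\overline\fn$, the element $y$ commutes with every $\fs_j$. In particular
$y\in\fp_{r-1}$. It commutes with $\fk_{r-1}$, and hence also with $\fp_{r-1}$,
because $[y,\fp_{r-1}]\subseteq\fk_{r-1}$ and
$\langle[y,\fp_{r-1}],\fk_{r-1}\rangle=\langle\fp_{r-1},[y,\fk_{r-1}]\rangle=0$.
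So $y$ centralizes
\[
 \fs_1+\dots+\fs_{r-1}+\fg_{r-1}.
\]
This subalgebra contains $\fa$. Since $\Delta$ is simply laced, it also contains the
root spaces of all roots orthogonal to $\beta_1,\ldots,\beta_{r-1}$. Therefore
$y\in\fa$, and $y$ is annihilated by these roots and by
$\beta_1,\ldots,\beta_{r-1}$.

It remains to see that together they span $\fa^*$. In $E_6$ we have $r=2$, and the
roots orthogonal to $\beta_1$ form a system of type $A_5$. In $D_{2r+1}$ we can
number the coordinates so that $\beta_j=\varepsilon_{2j-1}+\varepsilon_{2j}$. The
orthogonal roots then include $\varepsilon_{2j-1}-\varepsilon_{2j}$ for $j<r$, and
the system $D_3$ in the last three coordinates. In both cases $y=0$.
\end{proof}

\subsection{The unitarizable constituents}

For $0\leq j\leq r-1$ put
\[
 \nu_j=\tfrac p2-j\tfrac d2,\qquad
 W_j=L_{j+1}(-\nu_j)=\bigoplus_{m_{j+1}=0}V^\bm.
\]
For $|\nu|=\nu_j$ we have $k_{j+1}=0$ and $j_1=j+1$. By Theorem~\ref{thm:comp},
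$W_j$ is the irreducible submodule of $I(-\nu_j)$, and the irreducible quotient
$I(\nu_j)/R_{j+1}(\nu_j)$ has the same $K$-types. For $j=0$ both are the trivial
representation.

\begin{theorem}\label{thm:unit}
The unitarizable constituents of the representations $I(\nu)$, $\nu\in\CC$, are
exactly the following.
\begin{enumerate}[(1)]
\item The irreducible representations $I(\nu)$ with $\nu\in i\RR$.
\item The trivial representation, as a submodule of $I(-\frac p2)$ and as a
quotient of $I(\frac p2)$.
\item In types $D$ and $E_6$ only, and for $1\leq j\leq r-1$, the submodule $W_j$
of $I(-\nu_j)$ and the quotient $I(\nu_j)/R_{j+1}(\nu_j)$.
\end{enumerate}
The two modules in \textup{(3)} are isomorphic, and the invariant norm on $W_j$ is
\eqref{eq:norm} with
\begin{equation}\label{eq:t}
 t(\bm)=\prod_{i=1}^j
 \frac{\Gamma\big(m_i+p-(j+i-1)\frac d2\big)}{\Gamma\big(m_i+(j-i+1)\frac d2\big)}.
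\end{equation}
\end{theorem}

\begin{proof}
For $\nu\in i\RR$, Lemma~\ref{lem:criterion} holds with $t=1$. Now let
$\nu\notin i\RR$, and let $S$ be the set of $K$-types of a unitarizable constituent.
By Lemmas~\ref{lem:criterion} and \ref{lem:loops}~(1), $S$ contains no
$(k,\ldots,k)$ with $k\geq1$. So $I(\nu)$ is reducible and $S$ is a layer. For
$a\geq1$ the layer $S_a$ contains $(k_{j_a}+1,\ldots,k_{j_a}+1)$, and $S_0$ contains
$(1,\ldots,1)$ unless $k_{j_1}=0$. Hence, with $j=j_1-1$,
\[
 \nu=\pm\nu_j\qquad\text{and}\qquad S=\{\bm\in\Lambda:m_{j+1}=0\}.
\]

For $j=0$ this is case (2). Let $j\geq1$, so that $r\geq2$ and $e_1\in S$. In type
$A$ we then have $\fg=\fsl(r+s,\KK)$, and Lemma~\ref{lem:loops}~(2) excludes
unitarity. In types $D$ and $E_6$ no element of $S$ is self-adjacent, by
Lemma~\ref{lem:loops}~(3). For $\nu=-\nu_j$, condition (1) of
Lemma~\ref{lem:criterion} reads
\[
 \frac{t(\bm+e_i)}{t(\bm)}=\frac{a_i(\bm)+\nu_j}{a_i(\bm)-\nu_j}
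 =\frac{m_i+p-(j+i-1)\frac d2}{m_i+(j-i+1)\frac d2},\qquad1\leq i\leq j.
\]
Numerator and denominator are positive, and \eqref{eq:t} is a positive solution. So
$W_j$ is unitary. By \eqref{eq:blocks} and the absence of self-adjacent $K$-types,
the same recursion says that multiplication by $t(\bm)$ on $V^\bm$ is an isomorphism
$W_j\to I(\nu_j)/R_{j+1}(\nu_j)$.
\end{proof}

\begin{remark}
In types $D$ and $E_6$ we have $p=rd$, so $\nu_j=(r-j)\frac d2$. For $\fe_{6(6)}$ we
obtain $W_1=L_2(-\frac32)$ with $t(m,0)=\Gamma(m+\frac92)/\Gamma(m+\frac32)$. For
$\fe_6(\CC)$ we obtain $W_1=L_2(-3)$ with $t(m,0)=\Gamma(m+9)/\Gamma(m+3)$. These are
the norms in \cite{MS14}. In type $D$, formula \eqref{eq:t} also agrees with
\cite{MS14}, except that the product in the arXiv version of that paper runs up to
$i=j+1$. The additional factor does not depend on $\bm$, and it has to be dropped
since its denominator is $\Gamma(0)$.
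\end{remark}

\section{Gelfand--Kirillov dimension and associated varieties}

\subsection{Associated variety and nilpotent orbits}

Let $W$ be an irreducible $(\fg,K)$-module, filtered by $\calU_k(\fg)v$ for a
$K$-stable finite-dimensional subspace $v\neq0$. Its associated variety $\calV(W)$
is the zero set of the annihilator of $\gr W$ in $S(\fg_\CC)$. This is a closed
$K_\CC$-stable cone in $\fp_\CC^*$, and its dimension is the Gelfand--Kirillov
dimension of $W$ (see \cite{Vog91}). It is $\{0\}$ only if $W$ is
finite-dimensional. The same holds for covering groups of $G$.

We identify $\fp_\CC^*$ with $\fp_\CC$. By \eqref{eq:p} this module is irreducible,
with highest weight vector $T_1$. Put
\[
 \calO=\Ad(K_\CC)T_1.
\]
Since $T_1$ has non-zero weight, $\calO$ is a cone of nilpotent elements.

\begin{lemma}\label{lem:min}
Every closed $K_\CC$-stable cone in $\fp_\CC$ with a non-zero element contains
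$\calO$. In particular, $\calO$ is the unique non-zero nilpotent $K_\CC$-orbit of
minimal dimension.
\end{lemma}

\begin{proof}
By Borel's fixed point theorem such a cone contains a line which is stable under a
Borel subgroup of $K_\CC$. This is a highest weight line, hence conjugate to
$\CC T_1$. The second claim follows because nilpotent $K_\CC$-orbits are cones
\cite{KR71}.
\end{proof}

\subsection{Small representations}

\begin{theorem}\label{thm:AV}
Let $W$ be one of the following unitary representations:
\begin{enumerate}[(1)]
\item $W=I(\nu)$ with $\nu\in i\RR$ and $r=1$, that is, for $\fg=\fsl(1+s,\KK)$ or
$\fg=\fe_{6(-26)}$;
\item $W=W_1$ in type $D$ or $E_6$.
\end{enumerate}
Then $\calV(W)$ is the closure of the minimal nilpotent $K_\CC$-orbit $\calO$.
Consequently, $W$ has the smallest Gelfand--Kirillov dimension among all
infinite-dimensional irreducible unitary representations of $G$ and of its covering
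groups.
\end{theorem}

\begin{proof}
In both cases $W=\bigoplus_{m\geq0}V^{me_1}$, and all arrows $me_1\to(m+1)e_1$ are
present. Hence $\calU_k(\fg)V^0=\bigoplus_{m\leq k}V^{me_1}$. It follows that
$\gr W=S(\fp_\CC)/\mathcal I$ for a graded $K$-stable ideal $\mathcal I$ with
\[
 S^k(\fp_\CC)/\mathcal I_k\cong V^{ke_1}.
\]
We compare $\mathcal I$ with the ideal $\mathcal I'$ of polynomials vanishing on
$\calO$, using the standard description of the functions on an orbit of highest
weight vectors (cf.\ \cite{VP72}). The quotient $S^k(\fp_\CC)/\mathcal I'_k$ is dual
to the span of the $K_\CC$-orbit of $T_1^k$, which is isomorphic to $V^{ke_1}$. This
module is self-dual, its lowest weight being $-k\gamma_1$. It occurs only once in
$S^k(\fp_\CC)$, because the weight space of $k\gamma_1$ is spanned by $T_1^k$.
Therefore $\mathcal I_k=\mathcal I'_k$ for all $k$, and
$\calV(W)=\overline\calO$. The last claim follows from Lemma~\ref{lem:min}.
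\end{proof}

\end{document}
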